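\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sres}{\mathcal{S}_{\mathrm{res}}}

\begin{document}

\setcounter{tocdepth}{1}
\title{Schwartz functions on singular definable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elazar and Shaviv proved that the Schwartz functions on an open subset of an affine real algebraic variety are those Schwartz functions on the variety that are flat on the complement. We extend this theorem to all varieties, with arbitrary singularities, that are definable in a polynomially bounded o-minimal structure. It fails in every other o-minimal structure. Our Schwartz spaces are defined by extendability to each finite order, and they agree with the known ones on semi-algebraic sets and on definable manifolds. If a single smooth extension is required instead, the theorem holds for subanalytic sets of dimension at most three and fails in dimension four. We also find the critical dimension for general polynomially bounded structures, with and without smooth cell decomposition.
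\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function on $\bR^n$ is Schwartz if it is smooth and each of its derivatives is rapidly decreasing. Equivalently, it comes from a smooth function on the sphere that is flat at the point at infinity. Schwartz spaces were constructed on Nash manifolds in \cite{dC,AG}, and on real algebraic varieties by Elazar and Shaviv \cite{ES}. The main theorem of \cite{ES} concerns an affine variety $X$ and a Zariski closed subset $Z$. It says that extension by zero is an isomorphism of Fr\'echet spaces
\begin{equation}\tag{$*$}
\cS(X\setminus Z)\cong W_Z:=\{f\in\cS(X): f\text{ is flat at every point of }Z\}.
\end{equation}
It implies that tempered distributions extend from $X\setminus Z$ to $X$.

The theory has since grown in two directions. Elazar \cite{E} proved $(*)$ for quasi-Nash varieties. These may be singular and non-affine, but their charts are semi-algebraic. Shaviv \cite{Sh} allowed any polynomially bounded o-minimal structure, but treated only smooth manifolds. In this paper we remove both restrictions.

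The definition needs care. In \cite{ES,E} a Schwartz function on a locally closed $X\subset\bR^n$ is the restriction of a Schwartz function on an open set in which $X$ is closed. We denote this space by $\Sres(X)$. Our space $\cS(X)$ consists of the functions that have, for each $k$, a $C^k$ extension vanishing to order $k$ on the frontier of $X$ and at infinity. The two spaces coincide on semi-algebraic sets and on manifolds. We call $f$ flat at $z$ if $f(x)=O(|x-z|^N)$ on $X$ near $z$ for every $N$. This asks less than the flatness of \cite{ES}, which requires a smooth extension with zero Taylor series at $z$, and which we call \emph{strong flatness}.

Let $X$ be a \textbf{definable variety} in a polynomially bounded o-minimal structure: a Hausdorff space smoothly glued from finitely many locally closed definable sets. We prove the following.
\begin{enumerate}
\item For every closed definable $Z\subset X$, the subspace $W_Z\subset\cS(X)$ is closed and $(*)$ holds (Theorems \ref{main-affine} and \ref{main}).
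\item The Fr\'echet space $\cS(X)$ is invariant under definable diffeomorphisms. It consists of the tempered functions whose values decrease rapidly (Propositions \ref{invariance} and \ref{char-general}).
\item Tempered partitions of unity exist. Tempered functions form a sheaf, Schwartz functions a flabby cosheaf, and tempered distributions a flabby sheaf (Propositions \ref{partition} and \ref{sheaves}).
\end{enumerate}
Statement (1) fails in every o-minimal structure that is not polynomially bounded (Proposition \ref{exponential}).

One would also like to know whether $(*)$ holds with \textbf{the original definitions}, that is, for $\Sres$ and strong flatness. In general it does not, and we determine the exact range of dimensions (Theorems \ref{positive} and \ref{negative}):
\begin{center}
\begin{tabular}{l|c|c}
polynomially bounded structure & always true & counterexample\\ \hline
arbitrary & $\dim X\le1$ & $\dim X=2$\\
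with $C^\infty$ cell decomposition & $\dim X\le2$ & $\dim X=3$\\
globally subanalytic sets & $\dim X\le3$ & $\dim X=4$
\end{tabular}
\end{center}
In the counterexamples $\Sres(X\setminus Z)$ is not even closed in $\Sres(X)$, and some continuous functional on it does not extend.

One property from \cite{ES} is lost in passing to $\cS$: restriction to a closed subset has dense image, but need not be onto (Corollary \ref{closed-subsets}). This cannot be avoided. A theory that has the usual Schwartz spaces on open subsets of $\bR^n$ and surjective restrictions to closed subsets must be $\Sres$, and then $(*)$ fails.

The proofs in \cite{ES,E} rest on uniformization and on the composite function theorems of \cite{BMP,BM}. The same route, through \cite[Theorem 1.3]{BMP}, gives (1) for a compact subanalytic set. For general structures we use instead an interpolation inequality for trace norms (Lemma \ref{interpolation}). Inequalities of this kind on subanalytic domains are due to Bos and Milman \cite{BoM}. Ours comes from Fefferman's finiteness principle \cite{F,FIL}, which makes a modulus obtained by compactness comparable to a definable function. Reductions of $C^k$ problems to semi-algebraic conditions appear earlier in \cite{FL}. Our counterexamples in dimensions three and four modify constructions of Paw\l ucki \cite{P2,P3}, and the one in dimension two uses the structures of Le Gal and Rolin \cite{LR}.

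\textbf{Structure of this paper.} \textbf{Section \ref{prelim}} fixes notation and states the results we quote. \textbf{Sections \ref{affine}} and \textbf{\ref{general}} prove $(*)$, first for embedded sets and then for all definable varieties. \textbf{Section \ref{sheafsec}} deduces the sheaf properties. \textbf{Section \ref{ambient}} contains the positive results on $\Sres$, and \textbf{Section \ref{examples}} the counterexamples. Two key lemmas of Section \ref{affine} are proved in Appendix \ref{appA}, and a lemma on subanalytic sets in Appendix \ref{appB}.

\section{Preliminaries}\label{prelim}

Unless a limit is indicated, $g=O(h)$ means $|g|\le Ch$ on the whole domain. Constants may change from line to line.

\subsection{Definable sets}
Except in Proposition \ref{exponential}, ``definable'' refers to a polynomially bounded o-minimal expansion of the real field, with parameters. We use cell decomposition freely, as well as the inequality $\dim(\overline A\setminus A)<\dim A$ for nonempty definable $A$; see \cite{DM}.

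\subsubsection{\L ojasiewicz inequalities (see \cite[\S4]{DM})}\label{loj}
Let $g,h$ be continuous definable functions on a compact set, with $h^{-1}(0)\subset g^{-1}(0)$. Then $|g|^M=O(|h|)$ for some $M$. In one variable, a definable nonincreasing function $(0,1]\to[0,\infty)$ is $O(t^{-M})$ for some $M$. A bounded definable function on $(0,1]$ that tends to $0$ at $0$ is $O(t^\theta)$ for some $\theta\in(0,1)$.

\subsubsection{Gauges}\label{gauge}
A \emph{gauge} on $X$ is a continuous definable $\delta:X\to(0,1]$ such that all the sets $\{\delta\ge t\}$, $t>0$, are compact. Every continuous definable $h$ on $X$ is $O(\delta^{-M})$ for some $M$, by \ref{loj} applied to $t\mapsto\max_{\delta\ge t}|h|$. In particular, each gauge is bounded below by a constant times a power of any other.

\subsection{Functions on compact sets}
For $F\in C^k(\bR^n)$ put $|F|_k=\max_{|\alpha|\le k}\sup|\partial^\alpha F|$. We call $F$ \emph{$k$-flat} on $B$ if these derivatives vanish on $B$. For compact sets $B\subset K$ and $f:K\to\bR$ put
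$$\|f\|_{k,K,B}=\inf\{|F|_k: F\in C^k(\bR^n),\ F|_K=f,\ F\text{ is $k$-flat on }B\}.$$
The functions of finite norm form a Banach space $C^k(K;B)$. Their intersection $C^{(\infty)}(K;B)=\bigcap_kC^k(K;B)$ is a Fr\'echet space. Let $C^\infty(K;B)$ be the space of restrictions to $K$ of smooth functions flat on $B$, with its quotient Fr\'echet topology. We omit $B$ when it is empty.

\subsubsection{Cutoffs}\label{cutoffs}
For closed $A\subset\bR^n$ put $d_A=\min(1,\operatorname{dist}(\cdot,A))$, with $d_\emptyset=1$. For $0<r\le1$, convolution gives a smooth $\chi_{A,r}:\bR^n\to[0,1]$ that equals $1$ on $\{d_A\le r/2\}$ and $0$ on $\{d_A\ge r\}$, with $|\chi_{A,r}|_k\le C(n,k)r^{-k}$. The \emph{dyadic partition of $A$} is
$$\psi_0=1-\chi_{A,1},\qquad \psi_j=\chi_{A,2^{1-j}}-\chi_{A,2^{-j}}\quad(j\ge1).$$
We have $\sum\psi_j=1$ off $A$, $|\psi_j|_k\le C2^{jk}$, and $2^{-j-1}\le d_A\le2^{1-j}$ on the support of $\psi_j$.

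The next lemma is standard; compare \cite{Ma}.

\subsubsection{Lemma}\label{separation}
Let $A_1,A_2$ be compact definable sets and $A=A_1\cap A_2$. There is $\beta\in C^\infty(\bR^n\setminus A)$ that equals $1$ near $A_1\setminus A$ and $0$ near $A_2\setminus A$, with $\partial^\alpha\beta=O(d_A^{-M_\alpha})$ for every $\alpha$. If $F\in C^\infty(\bR^n)$ is flat on $A$, then $\beta F$, extended by zero, is smooth and flat on $A_2$.

Proof: By \ref{loj}, $d_{A_1}\ge c\,d_A^M$ on $A_2$, with $0<c\le1$. Take $\beta=\sum_j\psi_j\chi_{A_1,r_j}$, where $(\psi_j)$ is the dyadic partition of $A$ and $2r_j=c2^{-(j+1)M}$. The last assertion follows from the formulas of Taylor and Leibniz. \qed

\subsection{Theorems of Whitney and Fefferman}\label{whitney}
Let $|F|_{k,1}$ be the maximum of $|F|_k$ and the Lipschitz constants of the derivatives of order $k$. For finite $S\subset\bR^n$ and $v:S\to\bR$, let $N_k(S,v)$ be the infimum of the $M$ for which there are polynomials $(P_x)_{x\in S}$ of degree at most $k$ with
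$$P_x(x)=v(x),\quad|\partial^\alpha P_x(x)|\le M,\quad|\partial^\alpha(P_x-P_y)(x)|\le M|x-y|^{k+1-|\alpha|}$$
for $x,y\in S$ and $|\alpha|\le k$. By the theorems of Taylor and Whitney, $N_k(S,v)$ is comparable to $\inf\{|F|_{k,1}:F|_S=v\}$, with constants depending only on $n,k$. For bounded $\#S$ it is a semi-algebraic function of the points and the values.

\subsubsection{Theorem (finiteness principle, \cite{F} and \cite[Theorem 3(B)]{FIL})}\label{finiteness}
There are $r_k$ and $C$, depending only on $n,k$, with the following property. Let $J(x)\subset\bR$, $x\in\bR^n$, be closed convex sets. Suppose that for each $S$ with $\#S\le r_k$ there is $F^S$ with $|F^S|_{k,1}\le1$ and $F^S(x)\in J(x)$ on $S$. Then there is $F$ with $|F|_{k,1}\le C$ and $F(x)\in J(x)$ for all $x$.

In particular, the quantity $[f]_{k,K}=\sup\{N_k(S,f|_S):S\subset K,\ \#S\le r_k\}$ satisfies
\begin{equation}\label{bracket}
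C^{-1}\|f\|_{k,K}\le[f]_{k,K}\le C\|f\|_{k+1,K},\qquad C=C(n,k).
\end{equation}

\subsubsection{Theorem (Whitney's spectral theorem, \cite[Chapter II]{Ma})}\label{spectral}
Let $J$ be a closed ideal of the Fr\'echet algebra $C^k(\bR^n)$. If at each point $G\in C^k(\bR^n)$ has the same $k$-jet as some element of $J$, then $G\in J$.

\subsection{Fr\'echet spaces}\label{frechet}
All our Fr\'echet spaces consist of functions, and point evaluations on them are continuous. By the closed graph theorem, a space of functions carries at most one such topology. For the same reason, a restriction, extension by zero, pullback or multiplication is continuous as soon as it maps one such space into another. If it is bijective, it is an isomorphism.

\section{The affine case}\label{affine}

An \emph{affine definable variety} is a locally closed definable set $X\subset\bR^n$. If $X$ is unbounded, we replace it by its image in $S^n\subset\bR^{n+1}$ under inverse stereographic projection. Thus $\overline X$ and $\partial X=\overline X\setminus X$ are always compact, and $\delta_X=d_{\partial X}$ is a gauge on $X$. Put $X_t=\{x\in X:\delta_X(x)\ge t\}$ for $0<t\le1$. We often identify a function with its extension by zero.

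\subsection{Definition}\label{def-S}
The space of \emph{Schwartz functions} on $X$ is $\cS(X)=C^{(\infty)}(\overline X;\partial X)$. We also put $\Sres(X)=C^\infty(\overline X;\partial X)$. A function $f$ on $X$ is \emph{tempered} if for every $k$ there is $M$ with $\|f\|_{k,X_t}=O(t^{-M})$. It is \emph{rapidly decreasing} if $f=O(\delta_X^N)$ for every $N$. Tempered functions form an algebra $\cT(X)$. By \ref{gauge}, any other gauge gives the same two notions.

\subsubsection{Remark}
The smooth functions on $S^n$ that are flat at infinity are the classical Schwartz functions, and radial extension off $S^n$ preserves flatness. So, in the original coordinates, $\Sres(X)$ consists of the restrictions of those $F\in\cS(\bR^n)$ that are flat on $\overline X\setminus X$. This is the definition of \cite{ES} for algebraic sets, of \cite{E} for semi-algebraic sets, and of \cite{Sh} for open sets.

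\subsection{Definition}
A function $f$ on $X$ is \emph{flat} at $z\in X$ if $f(x)=O(|x-z|^N)$ near $z$ for every $N$. It is \emph{strongly flat} at $z$ if near $z$ it is the restriction of a smooth function whose Taylor series at $z$ is zero. Either property holds \emph{on $Z$} if it holds at each point of $Z$. No uniformity is required.

The following two lemmas are proved in Appendix \ref{appA}.

\subsection{Lemma (interpolation)}\label{interpolation}
Let $K$ be a compact definable set. For every $k$ there are $C$ and $\theta\in(0,1)$ such that
$$\|f\|_{k,K}\le C\,(\sup\nolimits_K|f|)^\theta\,\|f\|_{k+2,K}^{1-\theta}\qquad\text{for all }f\in C^{k+2}(K).$$

\subsection{Lemma (uniform flatness)}\label{uniform}
Let $Z\subset K$ be compact definable sets. If $f\in C^{(\infty)}(K)$ is flat on $Z$, then $f=O(d_Z^N)$ for every $N$.

The interpolation inequality turns smallness of values into flatness of an extension.

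\subsection{Proposition}\label{key}
Let $K$ be a compact definable set and $k,M\ge0$. There are $N$ and $C$ such that the following holds for every closed $B\subset K$ and every $f:K\to\bR$. If
$$|f|\le d_B^N\quad\text{and}\quad\|f\|_{k+2,K\cap\{d_B\ge t\}}\le t^{-M}\quad(0<t\le1),$$
then $\|f\|_{k,K,B}\le C$.

Proof: Take $\theta$ from Lemma \ref{interpolation}, and $N$ with $\theta N\ge2k+3+M$. Let $(\psi_j)$ be the dyadic partition of $B$ and $f_j=\psi_jf$. Extending $f$ from $K\cap\{d_B\ge2^{-j-1}\}$ and multiplying by $\psi_j$ gives
$$\|f_j\|_{k+2,K}\le C2^{j(k+2+M)}.$$
Also $|f_j|\le2^{(1-j)N}$. By Lemma \ref{interpolation}, $f_j$ has an extension $F_j$ with $|F_j|_k\le C2^{-j(k+1)}$. The function $G_j=(1-\chi_{B,2^{-j-1}})F_j$ still extends $f_j$, vanishes near $B$, and satisfies $|G_j|_k\le C2^{-j}$. Hence $\sum G_j$ is a $C^k$ extension of $f$ that is $k$-flat on $B$ and has norm at most $C$. \qed

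\subsection{Corollary}\label{char-affine}
A function on $X$ is Schwartz if and only if it is tempered and rapidly decreasing. Moreover, if $X=K\setminus B$ with $B\subset K$ compact and definable, then
$$\cS(X)=C^{(\infty)}(K;B),\qquad\Sres(X)=C^\infty(K;B).$$

Proof: The function $d_B$ is a gauge on $X$. Elements of $C^{(\infty)}(K;B)$ are tempered on $X$, and they are rapidly decreasing by Taylor's formula. The converse is Proposition \ref{key}. This applies in particular to the pair $(\overline X,\partial X)$, which proves the assertions on $\cS$. For $\Sres$ apply Lemma \ref{separation} with $A_1=\overline X$ and $A_2=B$, whose intersection is $\partial X$. \qed

\subsection{Definition}
A \emph{morphism} $\varphi:X\to Y$ of affine definable varieties is a definable map that, for every $k$, is locally the restriction of a $C^k$ map of the ambient spaces. The extensions need not be definable. A \emph{definable diffeomorphism} is an invertible morphism.

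Regular maps and Nash maps are morphisms. Definable diffeomorphisms are locally bi-Lipschitz, so they preserve flatness.

\subsection{Proposition}\label{invariance}
A morphism $\varphi:X\to Y$ pulls $\cT(Y)$ back into $\cT(X)$. If $\varphi$ is a definable diffeomorphism, then $\varphi^*:\cS(Y)\to\cS(X)$ is an isomorphism.

Proof: Let $\varphi_i$ be a component of $\varphi$. A partition of unity and \eqref{bracket} show that $[\varphi_i]_{k,X_t}$ is finite. It is a definable nonincreasing function of $t$. By \ref{loj} and \eqref{bracket}, $\varphi|_{X_t}$ therefore has an extension $\Phi_t$ with $|\Phi_t|_k=O(t^{-M})$.

By \ref{gauge} applied to $1/(\delta_Y\circ\varphi)$, we have $\varphi(X_t)\subset Y_{ct^L}$ for some $c,L$. Given $g\in\cT(Y)$, extend it from $Y_{ct^L}$ and compose with $\Phi_t$. The chain rule bounds $\|g\circ\varphi\|_{k,X_t}$ by a constant times a power of $1/t$.

If $\varphi$ is a definable diffeomorphism, then $\delta_Y\circ\varphi$ is a gauge, so rapid decrease is preserved too. Now apply Corollary \ref{char-affine} and \ref{frechet}. \qed

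\subsection{Theorem}\label{main-affine}
Let $X$ be an affine definable variety and $Z\subset X$ a closed definable subset. Then $W_Z=\{f\in\cS(X):f\text{ is flat on }Z\}$ is closed in $\cS(X)$, and extension by zero is an isomorphism $\cS(X\setminus Z)\to W_Z$.

Proof: Put $K=\overline X$ and $B=Z\cup\partial X$. By Corollary \ref{char-affine}, $\cS(X\setminus Z)=C^{(\infty)}(K;B)\subset W_Z$. Conversely, any $f\in W_Z$ lies in $C^{(\infty)}(K)$ and is flat on $B$. Lemma \ref{uniform} gives $f=O(d_B^N)$ for all $N$, and Proposition \ref{key} gives $f\in C^{(\infty)}(K;B)$.

Fix $z\in Z$ and $N\ge1$. For $F$ with $|F|_N<\infty$, the condition ``$F=O(|x-z|^N)$ on $K$'' is a linear condition on the $(N-1)$-jet of $F$ at $z$. It defines a closed subspace containing all $F$ that vanish on $K$, and hence a closed subspace of the quotient $C^N(K)$. Intersecting over $z$ and $N$ shows that $W_Z$ is closed. The topologies agree by \ref{frechet}. \qed

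\section{The general case}\label{general}

In this section and the next, open sets are definable and covers are finite.

\subsection{Lemma}\label{glue-T}
Let $X=\bigcup_{i=1}^mU_i$ be an open cover of an affine definable variety. Then $f\in\cT(X)$ if and only if $f|_{U_i}\in\cT(U_i)$ for all $i$.

Proof: Restrictions are tempered by Proposition \ref{invariance}. For the converse put $D_i=\overline X\setminus U_i$. By \ref{gauge}, $\max_id_{D_i}\ge r:=ct^M$ on $X_t$, for some $0<c\le1$ and $M$. Put $\chi_i=\chi_{D_i,r}$, so that $\prod\chi_i=0$ on $X_t$. Since $d_{D_i}$ is a gauge on $U_i$, we can extend $f$ from $U_i\cap\{d_{D_i}\ge r/2\}$ to $G_i$ with $|G_i|_k=O(r^{-L})$. Then
$$\sum_iG_i\,(1-\chi_i)\prod_{j<i}\chi_j$$
equals $f$ on $X_t$, and its $C^k$ norm is $O(r^{-L-k})$. \qed

\subsection{Definition}
A \emph{definable variety} is a Hausdorff space $X$ with a finite open cover by charts $X_i$, each identified with an affine definable variety. The overlaps must be definable, and the transition maps must be definable diffeomorphisms. Definability, flatness and temperedness are tested in the charts. Morphisms are definable maps that are continuous and are morphisms in charts. As in \cite{AG,ES}, $\cS(X)$ is the image of $\bigoplus_i\cS(X_i)$ under extension by zero and summation, with the quotient Fr\'echet topology. Its dual $\cS^*(X)$ is the space of \emph{tempered distributions}.

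Open and closed definable subsets are again definable varieties. By Proposition \ref{invariance} and Lemma \ref{glue-T}, $\cT(X)$ does not change when the atlas is replaced by a compatible one, and Lemma \ref{glue-T} holds on $X$.

Let $\delta_i$ be $\delta_{X_i}$ extended by zero. It is continuous on $X$, because the sets $\{\delta_i\ge t\}$ are compact and hence closed. So $\delta=\max_i\delta_i$ is a gauge on $X$. The argument of \ref{gauge} applies on $X$, and rapid decrease is defined by any gauge.

\subsection{Proposition (tempered partition of unity)}\label{partition}
For every open cover $X=\bigcup U_i$ of a definable variety there are $\beta_i\in\cT(X)$ with $\operatorname{supp}\beta_i\subset U_i$ and $\sum\beta_i=1$. For the cover by charts one can arrange $\operatorname{supp}\beta_i\subset\{\delta_i\ge\delta/2\}$.

Proof: After refining the atlas, it suffices to treat the cover by charts. In the $i$th chart apply Lemma \ref{separation} to
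$$A_1=\{\delta_i=\delta\}\cup\partial X_i,\qquad A_2=\{x\in X_i:\delta_i\le\delta/2\}\cup\partial X_i.$$
The resulting function $b_i$ is tempered on $X_i$, as one sees by multiplying it by $1-\chi_{\partial X_i,t}$. Its extension by zero vanishes on $\{\delta_i<\delta/2\}$, so it is tempered on $X$ by Lemma \ref{glue-T}. At each point some $b_i$ equals $1$. Take $\beta_i=b_i\prod_{j<i}(1-b_j)$. \qed

\subsection{Proposition}\label{char-general}
A function on a definable variety $X$ is Schwartz if and only if it is tempered and rapidly decreasing. Hence $\cS(X)$ is a $\cT(X)$-module, is independent of the atlas, and is invariant under definable diffeomorphisms.

Proof: Let $f$ be tempered and rapidly decreasing, and take the $\beta_i$ for the cover by charts. Since $\delta\le2\delta_i$ on $\operatorname{supp}\beta_i$, Corollary \ref{char-affine} gives $\beta_if\in\cS(X_i)$. Thus $f\in\cS(X)$.

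Conversely, let $g\in\cS(X_i)$, extended by zero. Then $g=O(\delta_i^L)$ for all $L$, so $g$ is rapidly decreasing. We show that it is tempered on a chart $X_j$. Put $K=\overline{X_j}$, $D=K\setminus(X_i\cap X_j)$ and $h_t=(1-\chi_{\partial X_j,t})g$, a function on $K$. As $g$ is tempered on $X_i\cap X_j$,
$$\|h_t\|_{k+2,K\cap\{d_D\ge s\}}\le Ct^{-k-2}s^{-M}\qquad(0<s,t\le1).$$
The function $\delta_i\delta_j$ extends continuously by zero to $K$ and vanishes on $D$. So $(\delta_i\delta_j)^m=O(d_D)$ for some $m$. Since $\delta_j\ge t/2$ wherever $h_t\ne0$, we get $|h_t|\le C_Nt^{-mN}d_D^N$ for every $N$. With the $N$ of Proposition \ref{key} we obtain $\|h_t\|_{k,K}=O(t^{-k-2-mN})$. Finally, $h_t=g$ on $(X_j)_t$. \qed

\subsection{Theorem}\label{main}
Let $X$ be a definable variety, $Z\subset X$ a closed definable subset and $U=X\setminus Z$. Then $W_Z=\{f\in\cS(X):f\text{ is flat on }Z\}$ is closed in $\cS(X)$. Extension by zero is an isomorphism of Fr\'echet spaces $\cS(U)\to W_Z$, and the restriction $\cS^*(X)\to\cS^*(U)$ is onto.

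Proof: Let $g\in\cS(U\cap X_i)$. By Theorem \ref{main-affine}, $g\in\cS(X_i)\subset\cS(X)$. Let $\eta$ be a gauge of $U\cap X_i$, extended by zero. It is continuous and definable, and vanishes on $Z$. In a chart around $z\in Z$, \ref{loj} gives $\eta^m=O(|x-z|)$ near $z$. As $g=O(\eta^N)$ for all $N$, it is flat at $z$. Thus $\cS(U)\subset W_Z$.

If $f\in W_Z$, then each $\beta_if$ lies in $W_{Z\cap X_i}\subset\cS(X_i)$. Conversely, if this holds for some $f\in\cS(X)$, then $f=\sum\beta_if\in\cS(U)$ by Theorem \ref{main-affine}. Hence
$$\cS(U)=W_Z=\{f\in\cS(X):\beta_if\in W_{Z\cap X_i}\text{ for all }i\},$$
and the right side is closed. The remaining assertions follow from \ref{frechet} and the Hahn--Banach theorem. \qed

\section{Sheaf and cosheaf properties}\label{sheafsec}

A sheaf is flabby if its restriction maps are onto, and a cosheaf is flabby if its extension maps are injective.

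\subsection{Proposition}\label{sheaves}
On a definable variety, with respect to finite definable open covers, $\cT$ is a sheaf, $\cS$ is a flabby cosheaf, and $\cS^*$ is a flabby sheaf.

Proof: The claim on $\cT$ is Lemma \ref{glue-T}, and flabbiness is Theorem \ref{main}. Let $U=\bigcup U_i$ and take $\beta_i\in\cT(U)$ from Proposition \ref{partition}. By Theorem \ref{main},
$$\beta_i\cS(U)\subset\cS(U_i),\qquad\beta_i\cS(U_j)\subset\cS(U_i\cap U_j).$$
So $\bigoplus\cS(U_i)\to\cS(U)$ is onto. If $s_i\in\cS(U_i)$ and $\sum s_i=0$, put $s_{ij}=\beta_js_i-\beta_is_j\in\cS(U_i\cap U_j)$. Then $s_{ij}=-s_{ji}$ and $\sum_js_{ij}=s_i$, which is the remaining cosheaf axiom. If $\xi_i\in\cS^*(U_i)$ agree on overlaps, then $\xi(s)=\sum_i\xi_i(\beta_is)$ is the unique element of $\cS^*(U)$ that restricts to each $\xi_i$. \qed

\section{Restrictions of ambient Schwartz functions}\label{ambient}

Here $X$ is affine unless stated otherwise. Put $K=\overline X$ and $B=\partial X$.

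\subsection{Definition}
For $a\in X$ and $l>k$, let $V_a^{k,l}$ be the space of $k$-jets at $a$ of smooth functions $P$ with $P=O(|x-a|^l)$ on $X$ near $a$. These spaces decrease with $l$. We say that $X$ has a \emph{uniform Chevalley estimate} if for every $k$ there is $l=l(k)$ such that $V_a^{k,l}=V_a^{k,l'}$ for all $a\in X$ and $l'\ge l$.

On a smooth submanifold one can take $l(k)=k+1$, as is seen in adapted coordinates. For subanalytic sets the next proposition is part of \cite[Theorem 1.13]{BM}. See \cite{Bi} for related results in quasianalytic structures.

\subsection{Proposition}\label{comparison}
The space $\Sres(X)$ is dense in $\cS(X)$. The two are equal if and only if $X$ has a uniform Chevalley estimate.

Proof: If $F\in C^k$ is compactly supported and $k$-flat on $B$, then $|\chi_{B,r}F|_k\to0$ as $r\to0$. Mollifying $(1-\chi_{B,r})F$ proves density.

Assume the estimate. Let $I^m$ be the space of $C^m$ functions that vanish on $K$ and are $m$-flat on $B$. We claim that, for every $m\ge k$, each $G\in I^{l(k)}$ lies in the closure of $I^m$ in $C^k(\bR^n)$. This closure is an ideal, because smooth functions are dense in $C^k$. By Theorem \ref{spectral} it suffices to match the $k$-jet of $G$ at each point $a$. This is clear if $a\in B$ or $a\notin K$.

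Let $a\in X$. By Taylor's formula the jet lies in $V_a^{k,l(k)}$. So it is the jet of a smooth $P$ with $P=O(|x-a|^N)$ on $K$, where $N$ is as large as we wish. By Proposition \ref{key}, applied to the closed set $\{a\}$, $P|_K$ has a $C^m$ extension $F$ that is $m$-flat at $a$. For small $r$, the function $\chi_{\{a\},r}(P-F)\in I^m$ has the required jet. This proves the claim.

Let $f\in\cS(X)$, $k_0=0$ and $k_{j+1}=l(k_j)$. We construct extensions $F_j$ of $f$ that are of class $C^{k_{j+1}}$ and $k_{j+1}$-flat on $B$. Given $F_j$, take any extension $F'$ of class $C^{k_{j+2}}$ that is $k_{j+2}$-flat on $B$. Then $F_j-F'\in I^{k_{j+1}}$. By the claim there is $G\in I^{k_{j+2}}$ such that $F_{j+1}=F'+G$ is $2^{-j}$-close to $F_j$ in $C^{k_j}$ on the ball of radius $j$. The limit of the $F_j$ is a smooth extension of $f$, flat on $B$.

Conversely, assume $\Sres(X)=\cS(X)$ and fix $k$. The topologies agree. So there are $m,C$ such that each $f\in\cS(X)$ has a smooth extension whose derivatives of order at most $k$ are bounded on $K$ by $C\|f\|_{m,K,B}$. Take $\theta$ from Lemma \ref{interpolation} for the order $m$, and $l>k$ with $\theta l>m+2$.

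Let $a\in X$, and let $P$ be smooth with $P=O(|x-a|^l)$ on $K$. The lemma gives $\|\chi_{\{a\},r}P\|_{m,K}=O(r^{\theta l-m-2})$. Multiplying extensions by a fixed cutoff near $a$ shows that $\|\chi_{\{a\},r}P\|_{m,K,B}\to0$ as well. So $\chi_{\{a\},r}P|_K$ has smooth extensions $F_r$ whose $k$-jets at $a$ tend to zero. The functions $\chi_{\{a\},r}P-F_r$ vanish on $K$, and their $k$-jets at $a$ tend to that of $P$. Since $V_a^{k,l'}$ is finite dimensional, it contains the jet of $P$ for every $l'$. \qed

\subsubsection{Remark}
Thus $\cS=\Sres$ on smooth submanifolds. The same holds on semi-algebraic sets by \cite[Theorem 1.13]{BM}, since compact semi-algebraic sets are formally semicoherent. Charts are glued in the same way in \cite{AG,ES,E,Sh}. So our Schwartz spaces agree with theirs on all the Hausdorff varieties and manifolds considered there.

\subsection{Corollary}\label{closed-subsets}
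Let $Z$ be a closed definable subset of a definable variety $X$. Restriction maps $\cS(X)$ onto a dense subspace of $\cS(Z)$. It is onto if the charts of $Z$ have uniform Chevalley estimates. For $X=\bR^n$ this condition is also necessary.

Proof: The map is defined by Propositions \ref{invariance} and \ref{char-general}. For the rest we may assume $X$ affine. By Corollary \ref{char-affine}, $\Sres(Z)=C^\infty(Z\cup B;B)$, which is the image of $\Sres(X)$. Apply Proposition \ref{comparison}. \qed

The following lemma is proved in Appendix \ref{appB}.

\subsection{Lemma}\label{codim2}
Let $X$ be globally subanalytic of dimension $d\ge2$. There is a closed globally subanalytic $\Sigma\subset X$, with $\dim\Sigma\le d-2$, such that $X\setminus\Sigma$ has a uniform Chevalley estimate.

\subsection{Theorem}\label{positive}
Suppose that $X\setminus\Sigma$ has a uniform Chevalley estimate for some closed definable $\Sigma\subset X$ with $\dim\Sigma\le1$. Then for every closed definable $Z\subset X$, extension by zero is an isomorphism from $\Sres(X\setminus Z)$ onto the closed subspace
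$$W_Z^{\mathrm{res}}=\{f\in\Sres(X):f\text{ is strongly flat on }Z\}.$$
The hypothesis holds in each of the following cases:
\begin{enumerate}
\item $\dim X\le1$;
\item $\dim X\le2$ and the structure has $C^\infty$ cell decomposition;
\item $\dim X\le3$ and $X$ is globally subanalytic.
\end{enumerate}

Proof: The Taylor series at $z\in Z$ of the smooth functions vanishing on $K$ form an ideal $J_z$ of the formal power series ring, by Borel's theorem. A restriction $F|_X$ is strongly flat at $z$ exactly when the Taylor series of $F$ lies in $J_z$. By Krull's theorem $J_z=\bigcap_k(J_z+\mathfrak m^k)$, so this is a closed condition. Hence $W_Z^{\mathrm{res}}$ is closed. It contains $\Sres(X\setminus Z)=C^\infty(K;Z\cup B)$.

Conversely, let $f\in W_Z^{\mathrm{res}}$. Put $A_1=\overline{\Sigma\setminus Z}$ and $A_2=Z\cup B$. Their intersection $A$ lies in the frontier of $\Sigma\setminus Z$, so it is finite. Take a smooth extension $F$ of $f$ that is flat on $B$. Using strong flatness, modify $F$ near the points of $A\setminus B$ so that it is also flat on $A$.

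Let $\beta$ be as in Lemma \ref{separation}. Then $\beta F$ is smooth and flat on $Z\cup B$. The function $g=(F-\beta F)|_X$ lies in $\cS(X)$. It is flat on $Z$ and vanishes near $\Sigma\setminus Z$. By Theorem \ref{main-affine} and Proposition \ref{comparison},
$$g\in\cS(X\setminus(Z\cup\Sigma))=\Sres(X\setminus(Z\cup\Sigma))\subset C^\infty(K;Z\cup B).$$
Hence $f\in C^\infty(K;Z\cup B)$. The topologies agree by \ref{frechet}.

In case (1) take $\Sigma=X$. In case (2), $X$ is a smooth manifold outside a closed definable set of dimension at most one. Case (3) follows from (1) and Lemma \ref{codim2}. \qed

\section{Counterexamples}\label{examples}

The structure $\bR_{\mathrm{an}}^{\bR}$ is generated by restricted analytic functions and real powers. It is polynomially bounded and has analytic cell decomposition \cite{Mi2}. Throughout, $\phi(a)=e^{-1/a}$ for $a>0$ and $\phi(a)=0$ for $a\le0$.

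\subsection{Theorem}\label{negative}
In each of the following cases there are a compact definable set $X$ and a compact definable arc $Z\subset X$ such that $\Sres(X\setminus Z)\ne W_Z^{\mathrm{res}}$:
\begin{enumerate}
\item $\dim X=2$, in a suitable polynomially bounded structure;
\item $\dim X=3$, in $\bR_{\mathrm{an}}^{\bR}$;
\item $\dim X=4$, with $X$ and $Z$ subanalytic.
\end{enumerate}
Moreover, $\Sres(X\setminus Z)$ is not closed in $\Sres(X)$, and some continuous functional on it has no continuous extension to $\Sres(X)$.

All three examples use the following criterion.

\subsection{Lemma}\label{criterion}
Let $Z\subset X$ be compact definable sets, and let $a$ denote the first coordinate. Let $D$ be a partial derivative, of any order, in the other coordinates. Suppose that:
\begin{enumerate}
\item there is $E\in C^\infty(\bR^n)$ with $DE=1$ that, near each point of $Z\cap\{a>0\}$, agrees on $X$ with a smooth function flat on $Z$;
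\item there are $z_k\in X$ with first coordinates $a_k\to0^+$ and $d_Z(z_k)=O(e^{-2/a_k})$, such that $DG(z_k)=0$ for every smooth $G$ vanishing on $X$.
\end{enumerate}
Then the conclusions of Theorem \ref{negative} hold for $X$ and $Z$.

Proof: Put $f_\epsilon=\phi(a-\epsilon)E|_X$. By (1) and a partition of unity, $f_\epsilon\in C^\infty(X;Z)=\Sres(X\setminus Z)$ for $\epsilon>0$. Also $f_\epsilon\to f_0$ in $\Sres(X)$, and $f_0$ is strongly flat on $Z$.

Pass to a subsequence with $\sum\phi(a_k)<\infty$. For smooth $F$ consider
$$\xi(F|_X)=\sum_kDF(z_k)/\phi(a_k).$$
By (2), each term depends only on $F|_X$. If $F$ is flat on $Z$, then $|DF(z_k)|$ is at most $\phi(a_k)^2$ times a fixed continuous seminorm of $F$. So $\xi$ converges and is continuous on $C^\infty(X;Z)$. For $f_0$ every term equals $1$, so $f_0\notin C^\infty(X;Z)$. Finally, $\xi(f_\epsilon)\to\infty$ as $\epsilon\to0^+$, so $\xi$ has no continuous extension. \qed

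\subsection{Proof of Theorem \ref{negative} in dimensions three and four}
Write $u=(a,b)$ and put
$$a_k=2^{-k-3},\quad b_k=e^{-2/a_k},\quad p_k=(a_k,b_k),\quad\gamma_k(u)=(a-a_k)^2+(b-b_k)^2$$
for $k\ge1$. Define
$$h=\sum_{j\ge1}\gamma_1\cdots\gamma_j\,w^j,\qquad r_k=\sum_{j\ge k}\frac{\gamma_1\cdots\gamma_j}{\gamma_k}\,w^j,\qquad g=\sum_{k\ge1}t^kr_k.$$
We have $|\gamma_k|<1$ for complex $|a|,|b|<\frac12$. So these functions are analytic for such $a,b$ and for $|t|,|w|<1$. Consider the map
$$\varphi(u,t,w)=(u,\ t,\ tw,\ t\,h(u,w),\ g(u,t,w))$$
into $\bR^6$, with coordinates $(u,x_1,x_2,x_3,y)$. Let $X=\varphi([0,\frac14]^2\times\Lambda)$, where
$$\Lambda=[0,\tfrac12]^2\qquad\text{or}\qquad\Lambda=\{(t,t^{\sqrt2}):0\le t\le\tfrac12\}.$$
The map $\varphi$ is injective for $t>0$. So the first choice gives a subanalytic set of dimension four, and the second a set of dimension three definable in $\bR_{\mathrm{an}}^{\bR}$. Let $Z=X\cap\{b=x_1=0\}$, a segment of the $a$-axis. We apply Lemma \ref{criterion} with $D=\partial_y$ and $z_k=(p_k,0)$. Note that $d_Z(z_k)=b_k$.

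\emph{Condition (2).} Suppose that $G|_X=0$ and $\partial_yG(z_k)\ne0$. The implicit function theorem gives a smooth $R_0$ such that
$$g(p_k,t,w)=R_0(t,tw,t\,h(p_k,w))$$
for $(t,w)\in\Lambda$ near the origin. The two sides then have the same Taylor series in $\bR[[t,w]]$. For the second choice of $\Lambda$ this is because the exponents $i+j\sqrt2$ are distinct. Now $h(p_k,w)$ is a polynomial, so the coefficient of $t^k$ on the right is a polynomial in $w$. On the left it is $r_k(p_k,w)$, which has infinitely many nonzero coefficients. This is a contradiction.

\emph{Condition (1).} The polynomial
$$P_k(u,x)=x_1^{k-1}x_3-\sum_{1\le j<k}\gamma_1\cdots\gamma_j\,x_1^{k-j}x_2^j$$
is homogeneous of degree $k$ in $x$, and $P_k\circ\varphi=t^k\gamma_kr_k$. Choose a smooth $q_k(u)$ that equals $1/\gamma_k$ outside the disc of radius $b_k/2$ around $p_k$. By Borel's theorem with parameters there is a smooth $R(u,x)$ whose Taylor series in $x$ along $x=0$ is $\sum_kq_kP_k$. Put $E=y-R$, so that $\partial_yE=1$.

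Fix $a_0>0$. A neighborhood of $(a_0,0)$ misses all the discs. For $u$ in this neighborhood, $e=E\circ\varphi$ has Taylor series $\sum_kt^k(1-q_k\gamma_k)r_k=0$ along $t=0$. Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[0,\frac12]$, and consider
$$\chi(x_2/x_1)\,e(u,x_1,x_2/x_1),$$
extended by zero across $x_1=0$. Each derivative of $e$ is locally $O(|t|^N)$ for all $N$. On the support, each derivative of $x_2/x_1$ grows at most like a power of $1/|x_1|$. So this function is smooth and flat on $\{x_1=0\}$. It agrees with $E$ on $X$ for the values of $u$ in question. \qed

\subsection{Proof of Theorem \ref{negative} in dimension two}
Call $H:\bR\to\bR$ \emph{weakly smooth} if for every $k$ it is $C^k$ on some neighborhood of $0$. Call it \emph{piecewise polynomial} if outside each neighborhood of $0$ it consists of finitely many polynomial pieces. A \emph{break} is a nonzero point near which $H$ is not a polynomial.

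Le Gal and Rolin \cite{LR} construct a weakly smooth, piecewise polynomial $H_0$ whose Taylor series at $0$ satisfies a transcendence condition. They show that a weakly smooth, piecewise polynomial function with such a Taylor series generates a polynomially bounded o-minimal structure (see also \cite{G}).

Choose $\lambda>0$ so that $H_0(x)$ and $H_0(-\lambda x)$ have no common break. Choose $a_k\downarrow0$, and put $b_k=e^{-2/a_k}$ and $a_k'=a_k+b_k$. We require the numbers $a_k,2a_k,a_k',2a_k'$ to be all distinct, and not to be breaks of either function. Each choice excludes only countably many values.

On each interval $[\alpha,\beta]$ of the form $[a_k,2a_k]$ or $[-2\lambda a_k',-\lambda a_k']$, add to $H_0$ a positive multiple of $((x-\alpha)(\beta-x))^{k+1}$ with $C^k$ norm at most $2^{-k}$. The resulting function $H$ is weakly smooth and piecewise polynomial, and has the same Taylor series at $0$ as $H_0$. We work in the structure that $H$ generates. The functions $H_1(x)=H(x)$ and $H_2(x)=H(-\lambda x)$ have no common positive break. Moreover, $a_k$ is a break of $H_1$ and $a_k'$ is a break of $H_2$.

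Take $c>0$ such that both functions are $C^1$ on $[-3c,3c]$. With coordinates $(a,b,y_1,y_2)$, put
$$X=\{(a,b,H_1(a),H_2(a+b)):0\le a,b\le c\},\qquad Z=X\cap\{b=0\}.$$
For large $k$ let $z_k\in X$ be the point over $(a_k,b_k)$. Then $d_Z(z_k)=O(b_k)$. We apply Lemma \ref{criterion} with $D=\partial_{y_1}\partial_{y_2}$.

\emph{Condition (2).} Use the coordinates $v_1=a-a_k$ and $v_2=a+b-a_k'$. On the two sides of $v_i=0$, the function $H_i$ is given by distinct polynomials $h_i^\pm(v_i)$ with the same value at $0$. Let $G|_X=0$. Each of the four smooth functions $G(v,h_1^\pm(v_1),h_2^\pm(v_2))$ vanishes on a quadrant near $v=0$, so it is flat there. Their alternating sum is
$$(h_1^+-h_1^-)(h_2^+-h_2^-)\,J(v),$$
where $J$ is smooth and $J(0)=DG(z_k)$. A nonzero polynomial is not flat, so $J(0)=0$.

\emph{Condition (1).} Surround the breaks of each $H_i$ in $(-3c,3c)$ by disjoint closed intervals that avoid $0$ and accumulate only at $0$. On the positive side, make the intervals for $H_1$ disjoint from those for $H_2$. Let $m_j$ be the order of differentiability of $H_i$ at its $j$th break. Weak smoothness gives $m_j\to\infty$. Smooth $H_i$ inside the $j$th interval by a change of $C^{m_j}$ norm at most $2^{-j}$. For each $m$, a tail of the series of changes converges in $C^m$. So the resulting $\widetilde H_i$ is smooth on $(-3c,3c)$, including at $0$. Cut it off outside a neighborhood of $[0,2c]$, and put
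$$E=(y_1-\widetilde H_1(a))\,(y_2-\widetilde H_2(a+b)).$$
Then $DE=1$. Near each point of $Z\cap\{a>0\}$, one of the two factors vanishes identically on $X$. \qed

Shaviv \cite{Sh} showed that the theory on definable manifolds is ill-defined without polynomial boundedness. The next example shows that $(*)$ itself fails, even for a fixed embedding. Note that the definitions of $\cS$ and $\Sres$ make sense for any locally closed set.

\subsection{Proposition}\label{exponential}
In an o-minimal structure that is not polynomially bounded, there is a closed definable subset $Z$ of $X=\{(x,y,t)\in[0,1]^3:xy=0\}$ such that $\cS(X\setminus Z)$ is not closed in $\cS(X)$ and differs from $W_Z$. The same holds for $\Sres$ and $W_Z^{\mathrm{res}}$.

Proof: By \cite{Mi1} the exponential is definable. Let $Z$ be the closure of $\{(e^{-1/t^2},0,t):0<t\le1\}$, and $f_\epsilon=y\,\phi(t-\epsilon)|_X$. For $\epsilon>0$ this function vanishes near $Z$, so it lies in $\Sres(X\setminus Z)$. The limit $f_0$ is strongly flat on $Z$. At the point $(0,e^{-1/t^2},t)$ we have $f_0=e^{-1/t^2-1/t}$ and $d_Z\le2e^{-1/t^2}$. So $f_0$ is not $O(d_Z^2)$, and $f_0\notin\cS(X\setminus Z)$. \qed

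\appendix

\section{Proofs of the two key lemmas}\label{appA}

\subsection{Proof of Lemma \ref{interpolation}}
We use the notation of \ref{whitney}. Let $0<\epsilon\le1$, let $S\subset K$ have at most $r_k$ points, and let $v:S\to\bR$. Call $(S,v)$ \emph{$\epsilon$-admissible} if for every $S'\subset K$ with $\#S'\le r_{k+1}$, the function $v$ extends to some
$$v':S\cup S'\to[-\epsilon,\epsilon]\qquad\text{with}\qquad N_{k+1}(S\cup S',v')\le1.$$
Let $\omega(\epsilon)$ be the supremum of $N_k(S,v)$ over all $\epsilon$-admissible pairs. Only boundedly many points are involved, so $\omega$ is definable.

Given an admissible pair, apply Theorem \ref{finiteness} in order $k+1$. Take $J(x)=\{v(x)\}$ on $S$, $J(x)=[-\epsilon,\epsilon]$ on $K\setminus S$, and $J(x)=\bR$ elsewhere. After multiplying by a fixed cutoff, we get $F$ supported in a fixed ball with
$$F|_S=v,\qquad\sup\nolimits_K|F|\le\epsilon,\qquad|F|_{k+1,1}\le C.$$
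In particular $\omega$ is bounded.

We claim that $\omega(\epsilon)\to0$ as $\epsilon\to0$. Otherwise there are $\epsilon_j\to0$ and $\epsilon_j$-admissible pairs with $N_k(S_j,v_j)$ bounded away from zero. By the Arzel\`a--Ascoli theorem, a subsequence of the corresponding $F_j$ converges in $|\cdot|_{k+1}$ to some $F$. This $F$ vanishes on $K$, so $F_j-F$ also extends $v_j$. Therefore $N_k(S_j,v_j)\le C|F_j-F|_{k+1}\to0$, a contradiction. By \ref{loj}, $\omega(\epsilon)\le C\epsilon^\theta$ for some $\theta\in(0,1)$.

The inequality to be proved is homogeneous. So we may assume $\|f\|_{k+2,K}=c$, where $c=c(n,k)\le1$ is so small that $N_{k+1}(T,f|_T)\le1$ for all finite $T\subset K$. Put $\epsilon=\sup_K|f|\le1$. Every pair $(S,f|_S)$ with $\#S\le r_k$ is $\epsilon$-admissible. By \eqref{bracket},
$$\|f\|_{k,K}\le C[f]_{k,K}\le C\omega(\epsilon)\le C\epsilon^\theta.$$
\qed

\subsection{Proof of Lemma \ref{uniform}}
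We use induction on $\dim Z$. For $Z=\emptyset$ the claim says that $f$ is bounded. Let $Z\ne\emptyset$ and fix $N\ge1$.

For $z\in Z$ and a polynomial $P$ of degree less than $2N$, let $q_z(P)\in[0,\infty]$ be the least $q$ such that $|P(x)|\le q|x-z|^{2N}$ on $K$. It is a seminorm on the finite dimensional space on which it is finite. Hence
$$c(z)=\sup\{q_z(P):q_z(P)<\infty,\text{ all coefficients of $P$ lie in }[-1,1]\}$$
is finite. The function $c$ is definable, so it is continuous outside a closed definable $Z'\subset Z$ of smaller dimension. By \ref{gauge}, $c=O(d_{Z'}^{-M})$ on $Z\setminus Z'$ for some $M\ge N$.

Let $F$ be a compactly supported $C^{2N}$ extension of $f$. Its Taylor polynomials $P_z$ of degree $2N-1$ at the points $z\in Z$ have uniformly bounded coefficients. Flatness of $f$ gives $q_z(P_z)<\infty$. Thus
\begin{equation}\label{generic}
|f(x)|\le C\,d_{Z'}(z)^{-M}|x-z|^{2N}\qquad(x\in K,\ z\in Z\setminus Z').
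\end{equation}

It suffices to consider $x\in K$ with $0<r:=d_Z(x)<1$. Let $z\in Z$ be a nearest point. If $d_{Z'}(x)\le2r^{N/M}$, the induction hypothesis gives $|f(x)|\le Cd_{Z'}(x)^M\le Cr^N$. Otherwise $d_{Z'}(z)\ge2r^{N/M}-r\ge r^{N/M}$, and \eqref{generic} gives $|f(x)|\le Cr^{-N}r^{2N}=Cr^N$. \qed

\section{The Chevalley estimate in codimension one}\label{appB}

In this appendix ``definable'' means globally subanalytic.

\subsection{Theorem (Puiseux with parameters, \cite{P1}; see also \cite[\S1.8]{V})}\label{puiseux}
Let $V\subset\bR^m$ be open and definable, and let $\epsilon:V\to(0,1]$ be continuous and definable. Let $\xi$ be a bounded definable analytic function on $\{(u,r):u\in V,\ 0<r<\epsilon(u)\}$. Then there is $p\ge1$ such that, for all $u_0$ outside a nowhere dense definable subset of $V$, the function $\xi(u,s^p)$, $s>0$, extends analytically to a neighborhood of $(u_0,0)$.

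\subsection{Proof of Lemma \ref{codim2}}
The set $X$ is an analytic manifold outside finitely many analytic cells of dimension at most $d-1$. It suffices to bound $l(k)$ on each such cell $Y$ of dimension $d-1$. In doing so we may partition $Y$ finitely and discard definable subsets of smaller dimension, provided these do not depend on $k$. The closure in $X$ of the smaller cells and of everything discarded will be $\Sigma$.

\emph{Step 1: parametrization.} After a permutation of coordinates, $Y$ is the graph of a definable analytic map on an open $V\subset\bR^{d-1}$. Subtracting this map, we may assume $Y=V\times\{0\}$ in coordinates $(u,x)$. Apply analytic cell decomposition to
$$\{(u,r,x):u\in V,\ (u,x)\in X,\ |x|=r>0\},$$
which has dimension at most $d$. After partitioning $V$, its part over some band $0<r<\epsilon(u)$ is a union of graphs of analytic maps $\xi_1,\dots,\xi_q$. If $q=0$, then $X$ is a manifold near $Y$.

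Otherwise, by Theorem \ref{puiseux} we may assume that $V$ is connected and that all $\zeta_i(u,s)=\xi_i(u,s^p)$ are analytic near $V\times\{0\}$. Then $|\zeta_i|^2=s^{2p}$, and near $Y$ the set $X$ consists of the points $(u,\zeta_i(u,s))$ with $s\ge0$. The Taylor coefficients of the $\zeta_i$ in $s$ lie in the integral domain $\mathcal A$ of definable analytic functions on $V$.

\emph{Step 2: diagonalization.} Put $\rho=s^{2p}$. The module $\mathcal A[[s]]^q$ is free of rank $m=2pq$ over $\mathcal A[[\rho]]$. Let $\mathsf M$ be the matrix whose columns are the coordinates of the elements $(\zeta_1^\alpha,\dots,\zeta_q^\alpha)$, for the multi-indices $\alpha$ with all $\alpha_j<m$.

Choose a nonzero entry of least order in $\rho$, invert its leading coefficient, and clear its row and column. After finitely many such steps we obtain $0\ne\Delta\in\mathcal A$ and
$$\mathsf M=\mathsf U\operatorname{diag}(\rho^{e_1},\dots,\rho^{e_\nu},0,\dots,0)\,\mathsf V,$$
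where $\mathsf U,\mathsf V$ are invertible over $\mathcal A[1/\Delta][[\rho]]$ and the middle matrix is rectangular. Discard $\{\Delta=0\}$ and put $e=\max e_i$.

\emph{Step 3: the estimate.} Fix $a=(u_0,0)$ with $\Delta(u_0)\ne0$. Put $v=u-u_0$, $R=\bR[[v,\rho]]$ with maximal ideal $\mathfrak n$, and $L=\bR[[v,s]]^q\cong R^m$. Substituting $x=\zeta_i$ defines a ring homomorphism $\zeta^*:\bR[[v,x]]\to L$. It is $R$-linear if $\rho$ acts on the source as $|x|^2$.

Its image $Q$ is a finitely generated $R$-module, since $R$ is Noetherian. Each $\zeta^*x_j$ acts nilpotently on $L/\mathfrak nL$, so $(\zeta^*x_j)^m\in\mathfrak nQ$ by the Cayley--Hamilton theorem. Thus $Q/\mathfrak nQ$ is spanned by the $\zeta^*x^\alpha$ with all $\alpha_j<m$. By Nakayama's lemma, $Q$ is the image of $\mathsf M$ over $R$.

Put $l=2p(k+1+e)$. Let $P$ be smooth with $P=O(|(v,x)|^l)$ on $X$ near $a$, and let $\widehat P$ be its Taylor series at $a$. Then
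$$\zeta^*\widehat P\in Q\cap(v,s)^lL\subset Q\cap\mathfrak n^{k+1+e}L.$$
By the diagonal form, $\zeta^*\widehat P=\mathsf Mc$ for a vector $c=(c_\alpha)$ with entries in $\mathfrak n^{k+1}$. The series
$$\widehat P-\sum_\alpha c_\alpha(v,|x|^2)\,x^\alpha$$
has the same $k$-jet as $P$ and lies in $\ker\zeta^*$. For $l'\ge l$, its truncation in degree $pl'$ pulls back to functions that are $O(|(v,s)|^{pl'})$. Since $|x|=s^p$, this truncation is $O(|(v,x)|^{l'})$ on $X$ near $a$. Hence $V_a^{k,l}=V_a^{k,l'}$, and $l$ does not depend on $a$. \qed

\end{document}
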